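# QCD topological susceptibility in the nonlocal chiral quark model without the $1/N_c$ expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the topological susceptibility $\chi_t$ of the instanton-based nonlocal chiral quark model (NL$\chi$QM) with two dynamical flavors, at any number of colors and with no saddle-point approximation. A Lee–Yang property of the partition function gives upper and lower bounds on $\chi_t$ at all quark masses and volumes. One consequence is that $\chi_t$ lies below its quenched value. Assuming only that the quark condensate has a nonzero chiral limit $\Sigma$, we then prove the Leutwyler–Smilga formula $\chi_t\simeq\Sigma m_um_d/(m_u+m_d)$ and the full leading-order $\theta$ dependence of the vacuum energy. Neither an effective Lagrangian nor a massive $\eta'$ is assumed. The strange quark is added only in mean field. With the inputs of Nam and Kao the formula gives $\chi_t\approx(79\ \mathrm{MeV})^4$, in place of their $(165.57\ \mathrm{MeV})^4$.

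## I. Introduction

Two properties of the QCD vacuum shape the light pseudoscalar spectrum. Spontaneous chiral symmetry breaking (S$\chi$SB) makes the pions light, while the $\mathrm{U_A}(1)$ anomaly, acting through configurations such as instantons [2], keeps the flavor singlet heavy. The second effect is measured by the fluctuations of the topological charge $Q$ in a four-volume $V$:

$$E(\theta)=-\frac1V\ln\langle e^{i\theta Q}\rangle=\frac{\chi_t}{2}\theta^2\,(1+b_2\theta^2+b_4\theta^4+\cdots),\qquad \chi_t=\frac{\langle Q^2\rangle}{V}.\tag{1}$$

The Witten–Veneziano formula [3] ties the $\eta'$ mass to the susceptibility of the quenched theory. Light quarks screen the charge, and for two flavors the chiral Lagrangian predicts [4,5]

$$E(\theta)\simeq\Sigma\Big[m_u+m_d-\sqrt{m_u^2+m_d^2+2m_um_d\cos\theta}\Big],\qquad \chi_t\simeq\frac{\Sigma\,m_um_d}{m_u+m_d}.\tag{2}$$

The second relation is the Leutwyler–Smilga (LS) formula. Its derivation presupposes that the singlet channel has no Goldstone mode. At physical masses, $\chi_t$ is known from chiral perturbation theory ($\chi$PT) [6] and lattice QCD [7]; see Ref. [8] for a review.

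In the instanton vacuum, screening has been obtained in mean field by Diakonov, Polyakov and Weiss [9], observed in simulations [10], and reviewed in Refs. [11,12]. There are also Nambu–Jona-Lasinio calculations [13]. Nam and Kao [1] treated NL$\chi$QM at leading order in $1/N_c$. They argued that it reproduces the LS formula, and found numerically that $\chi_t$ is below its quenched value. To our knowledge, no earlier analytic treatment controls the error at finite $N_c$.

In this paper we obtain four results for the two-flavor model at any $N_c\ge2$. Below, $n$ is the density of instantons plus anti-instantons, $\Sigma_f$ is the condensate of flavor $f$, and $\tilde\Sigma_f$ is the subtracted condensate of Eq. (8).

1) At all masses and volumes, the LS formula becomes an inequality:
$$\frac1{\chi_t}\ \ge\ \frac1{m_u\tilde\Sigma_u}+\frac1{m_d\tilde\Sigma_d}\ \ge\ \frac1n.\tag{3}$$

2) The mean-field screening formula holds with an explicit error. With $\kappa\ge1$ the factorization ratio of the 't Hooft vertex, defined in Eq. (15),
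$$\left|\,\chi_t\Big(\frac1{m_u\Sigma_u}+\frac1{m_d\Sigma_d}-\frac\kappa n\Big)-1\right|\le\sqrt{\kappa-1}.\tag{4}$$

3) **S$\chi$SB alone implies Eq. (2) in the chiral limit, however large $\kappa$ is.** This is the main result.

4) At all masses and volumes, $E(\theta)$ has a positive spectral representation. In particular $-\frac1{12}\le b_2\le\frac1{24}$.

The starting lemma belongs to the theory of stable polynomials [14], and is a variant of the mixed-determinant theorem of Borcea and Brändén [15]. The Wronskian argument below comes from the same theory [15]. Lee–Yang theorems are known for other fermion systems [16,17], and zeros in $\theta$ have been studied in the chiral effective theory [18]. What is new here is results 1)–4).

Section II defines the model and contains the proofs. Section III evaluates the formulas and compares them with other determinations. Section IV concludes.

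## II. Theoretical framework

**The model.** Quarks live in an antiperiodic box. An (anti)instanton of fixed size $\bar\rho$ is labeled by $\Omega=(q,z,U)$, with charge $q=\pm1$, position $z$ and color orientation $U$. We write $\int d\Omega=\sum_q\int d^4z\,dU$. Its zero mode $\psi_\Omega$ has momentum profile $F(k)/k$, where $F$ is the usual form factor.

The quarks interact through the nonlocal 't Hooft vertex, a product over flavors of $m_f$ plus a zero-mode bilinear [11,12]. The underlying instanton gas is ideal, with fugacity $w$. Hence the quenched susceptibility is $\chi_t^{\rm QL}=n$, as in Ref. [1].

For a configuration $X=(\Omega_1,\dots,\Omega_N)$, let $(D_X)_{ij}=\langle\psi_i|\gamma\cdot\partial|\psi_j\rangle$. This matrix is anti-Hermitian and connects only opposite charges. Call its instanton–anti-instanton block $T$. We allow different masses $a_f$ and $b_f$ at instanton and anti-instanton vertices. Integrating out the quarks gives

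$$Z(a_u,b_u,a_d,b_d)=\sum_N\frac{w^N}{N!}\int\prod_id\Omega_i\ \Delta_X(a_u,b_u)\,\Delta_X(a_d,b_d),\qquad
\Delta_X(a,b)=\det\begin{pmatrix}a&T\\-T^\dagger&b\end{pmatrix}.\tag{5}$$

We take Eq. (5) as the definition of the model. Averages are taken at $a_f=b_f=m_f>0$.

Let $Q=\sum_iq_i$, and let $i\lambda_k$ be the eigenvalues of $D_X$. For $a,b>0$,

$$\Delta_X(a,b)=(a/b)^{Q/2}\prod_k(ab+\lambda_k^2)^{1/2}.\tag{6}$$

It follows that, for all complex masses and $\omega\ne0$,

$$\Delta_X(\omega a,b/\omega)=\omega^Q\Delta_X(a,b),\qquad Z(\omega a_u,b_u/\omega,a_d/\omega,\omega b_d)=Z(a_u,b_u,a_d,b_d).\tag{7}$$

The vacuum angle is introduced by $a_f=m_fe^{i\theta/2}$ and $b_f=m_fe^{-i\theta/2}$. The function $Z$ is also invariant under parity ($a_f\leftrightarrow b_f$) and under $u\leftrightarrow d$. We define $n=\langle N\rangle/V$ and

$$\Sigma_f=\frac1V\Big\langle\sum_k\frac{m_f}{m_f^2+\lambda_k^2}\Big\rangle,\qquad
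\tilde\Sigma_f=\frac1V\Big\langle\sum_k\frac{2m_f^3}{(m_f^2+\lambda_k^2)^2}\Big\rangle.\tag{8}$$

By Gram's inequality, a principal minor of $D_X$ of order $r$ is at most $C^r$ in modulus. Here $C$ is an upper bound on $\langle\psi|\,|k|\,|\psi\rangle$, which can be chosen uniformly for large boxes. Thus $|\Delta_X|\le(\max(|a|,|b|)+C)^N$, and $Z$ is entire. At physical masses, $0\le\ln Z\le2wV(m_u+C)(m_d+C)$. Convexity in $\ln w$ gives $nV\le\ln Z|_{ew}-\ln Z|_w$, so

$$n\le2ew\,(m_u+C)(m_d+C).\tag{9}$$

We also need polynomial approximations. Divide the $\Omega$ space into small cells in a parity-symmetric way, and pick one point in each. This gives a finite set $\Lambda$ with weights $w_i=w\times(\text{cell measure})$. Let $Z_\Lambda$ be the sum of $\Delta_X(a_u,b_u)\Delta_X(a_d,b_d)$ over subsets $X\subset\Lambda$, with weight $w^X=\prod_{i\in X}w_i$. The overlaps are continuous, and the Gram bound dominates the series. Therefore $Z_\Lambda\to Z$ locally uniformly as the cells shrink.

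**Absence of zeros.** Let $H=\{\mathrm{Re}\,z>0\}$, and write $K[X]$ for the principal minor of a matrix $K$ on the set $X$.

*Lemma.* Let $K_u,K_d$ be matrices indexed by $\Lambda\cup\{0\}$, with positive-definite Hermitian parts. If $\mathrm{Re}\,y\ge0$ and $\mathrm{Re}\,y'\ge0$, then

$$\sum_{X\subset\Lambda}w^X\big(K_u[X]+yK_u[X\cup0]\big)\big(K_d[X]+y'K_d[X\cup0]\big)\ne0.\tag{10}$$

*Proof.* Call a pair $(x,y)\ne(0,0)$ admissible if $\mathrm{Re}(y\bar x)\ge0$. For admissible pairs $(x_i,y_i)$,

$$\det[\mathrm{diag}(x)+\mathrm{diag}(y)K]=\sum_SK[S]\prod_{i\in S}y_i\prod_{i\notin S}x_i\ne0 .$$

Indeed, a null vector $v$ would satisfy $(v_i,(Kv)_i)=c_i(y_i,-x_i)$ for some numbers $c_i$. This gives $\mathrm{Re}\,v^\dagger Kv\le0$, which is impossible.

Multiply the two determinants, using primed variables for $K_d$. As a function of the variables at one site $i\in\Lambda$, the product has the form $g_{00}xx'+g_{10}yx'+g_{01}xy'+g_{11}yy'$. The admissible choice $(x',y')=(y,w_ix)$ turns it into

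$$(g_{00}+w_ig_{11})\,xy+g_{10}y^2+w_ig_{01}x^2 .$$

If $g_{00}+w_ig_{11}$ vanished, this would have nontrivial zeros $(x,\pm y)$, one of which is admissible. Hence $g_{00}+w_ig_{11}\ne0$ whenever the remaining variables are admissible. Repeat this step at every site of $\Lambda$, and set $x_0=x_0'=1$. ∎

The Lemma applies to the matrices in Eq. (5) when all four masses lie in $H$. Taking $y=y'=0$ gives two consequences.

(a) *$Z$ has no zeros in $H^4$, and each first derivative of $\ln Z$ has nonnegative real part there.* For $Z_\Lambda$, such a derivative is a sum of terms $1/(a-a_j)$ with $\mathrm{Re}\,a_j\le0$. Hurwitz's theorem carries both statements over to $Z$.

(b) *For positive masses and real $\xi,\eta$, the polynomial $t\mapsto Z_\Lambda\big(a_u(1+\xi t),b_u,a_d,b_d(1-\eta t)\big)$ has only real zeros.* For nonreal $t$, the numbers $1$, $1+\xi t$ and $1-\eta t$ lie on a line that misses the origin. A single phase $\omega$ therefore rotates all three into $H$. Then $1/\omega\in H$ as well, and Eq. (7) moves the point into $H^4$.

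**Upper bound.** Take the line in (b) through the physical masses. Real zeros imply $\partial_t^2\ln Z\le0$ at $t=0$.

Put $r_{fk}=m_f^2/(m_f^2+\lambda_k^2)$ and $R=\sum_k(\xi r_{uk}-\eta r_{dk})$. By Eq. (6), the logarithm $\ell(t)$ of the weight of a configuration satisfies

$$2\ell'(0)=(\xi+\eta)Q+R,\qquad 2\ell''(0)=(\eta^2-\xi^2)Q-\sum_k(\xi^2r_{uk}^2+\eta^2r_{dk}^2).$$

We have $\partial_t^2\ln Z=\mathrm{Var}\,\ell'+\langle\ell''\rangle$, and parity gives $\langle Q\rangle=\langle QR\rangle=0$. Therefore

$$\frac4V\,\partial_t^2\ln Z=(\xi+\eta)^2\chi_t+\frac{\mathrm{Var}\,R}{V}-\xi^2m_u\tilde\Sigma_u-\eta^2m_d\tilde\Sigma_d\ \le\ 0.\tag{11}$$

Drop $\mathrm{Var}\,R$ and optimize at $\xi+\eta=1$. This gives the first inequality in Eq. (3). The second follows from $r_{fk}\le1$, and it is strict unless the overlaps vanish identically. In particular, $\chi_t<\chi_t^{\rm QL}$ at equal density. This proves result 1).

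**Lower bound.** Add a test particle $\Omega$ to $X$, and define its effective mass

$$m_f^*(\Omega,X)=\Delta_{X\cup\Omega}(m_f,m_f)/\Delta_X(m_f,m_f)>0 .$$

Relabeling the integrals in Eq. (5) gives, for a function $h$,

$$\Big\langle\sum_ih(\Omega_i,X\setminus\Omega_i)\Big\rangle=w\int d\Omega\,\langle m_u^*m_d^*\,h(\Omega,X)\rangle.\tag{12}$$

Write $m^*_{fi}=m_f^*(\Omega_i,X\setminus\Omega_i)$. Cramer's rule, and the derivative of Eq. (7) at $\omega=1$, give

$$\mathrm{tr}\,(m_f+D_X)^{-1}=\sum_i\frac1{m^*_{fi}},\qquad Q=m_f\sum_i\frac{q_i}{m^*_{fi}}.\tag{13}$$

By translation, color and parity symmetry, the integrals we need reduce to a single fixed test instanton with $q=+1$. For it, set $\alpha=\langle m_u^*\rangle$, $\beta=\langle m_d^*\rangle$ and $\gamma=\langle m_u^*m_d^*\rangle$. Also put $p_f=\chi_t/(m_f\Sigma_f)$ and $p_0=\chi_t/n$.

Insert $h=1$, $1/m_f^*$, $q(Q+q)$ and $m_fq(Q+q)/m_f^*$ in Eq. (12). Using Eq. (13), we find

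$$\begin{gathered}n=2w\gamma,\qquad\Sigma_u=2w\beta,\qquad\Sigma_d=2w\alpha,\\
\langle(Q+1)m_u^*m_d^*\rangle=\gamma p_0,\qquad\langle(Q+1)m_d^*\rangle=\beta p_u,\qquad\langle(Q+1)m_u^*\rangle=\alpha p_d .\end{gathered}\tag{14}$$

The factorization ratio, which equals one in mean field, is

$$\kappa=\frac{\gamma}{\alpha\beta}=\frac{2wn}{\Sigma_u\Sigma_d}.\tag{15}$$

Now consider

$$P_0=\langle\zeta^Q(1+y'\zeta m_d^*)\rangle,\qquad P_1=\langle\zeta^Qm_u^*(1+y'\zeta m_d^*)\rangle .$$

Suppose $\mathrm{Im}\,y>0$, $\mathrm{Im}\,\zeta>0$ and $\mathrm{Im}\,y'<0$. Choose $\omega=e^{i\varphi}$ with $\varphi$ slightly below $\pi/2$. Then the masses $(\omega m_u,\,m_u/\omega,\,\zeta m_d/\omega,\,\omega m_d/\zeta)$ and the parameters $(y/\omega,\,\omega y')$ all lie in $H$.

With these values, and with the test instanton as site $0$, the sum (10) is a discretization of $P_0+yP_1$, up to normalization. By Hurwitz's theorem, $P_0+yP_1\ne0$ in this domain. Hence $\mathrm{Im}(P_0/P_1)\ge0$ there, and by continuity on its boundary, wherever $P_1\neq0$.

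The ratio $P_0/P_1$ is real for real arguments. At $\zeta=1$ and real $y'$, it must therefore be nondecreasing in $\zeta$ and nonincreasing in $y'$. The second property says that $\kappa\ge1$. By Eq. (14), the first says that

$$P_1\partial_\zeta P_0-P_0\partial_\zeta P_1=\alpha(1-p_d)+[\alpha\beta(1+p_u-p_d)-\gamma p_0]\,y'+\beta\gamma(p_u-p_0)\,y'^2\ge0$$

for every real $y'$. So $p_d\le1$, and the discriminant is nonpositive. After division by $(\alpha\beta)^2$, the latter condition becomes

$$(1-p_u-p_d+\kappa p_0)^2\le4(\kappa-1)\,p_u(1-p_d).\tag{16}$$

The same statements hold with $u\leftrightarrow d$. The product of $p_u(1-p_d)$ and $p_d(1-p_u)$ is at most $1/16$, so one of the two is at most $1/4$. This proves result 2).

We need one further consequence. If $1-p_u>p_d$, the exchanged form of Eq. (16) gives $(1-p_u-p_d)^2\le4(\kappa-1)p_d(1-p_u)$. Hence $1-p_u\le(4\kappa-2)p_d$. This is trivially true if $1-p_u\le p_d$. Thus

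$$\frac1{m_u\Sigma_u}\ \le\ \frac1{\chi_t}\ \le\ \frac1{m_u\Sigma_u}+\frac{4\kappa-2}{m_d\Sigma_d}.\tag{17}$$

**The chiral limit.** Fix $w$ and $N_c$. Take a sequence of boxes and of mass scales $\epsilon\to0$. By S$\chi$SB we mean that

$$\Sigma_f(m_u=\epsilon\mu_u,\ m_d=\epsilon\mu_d)\to\Sigma>0\qquad\text{for all }\mu_u,\mu_d>0,\quad f=u,d.\tag{18}$$

The proof needs this only for rational $\mu_f$. Choosing the boxes large enough therefore covers the usual order of limits, with $V\to\infty$ first.

*Theorem.* If Eq. (18) holds, then locally uniformly for $\mathbf a=(a_u,b_u,a_d,b_d)\in H^4$,

$$\Phi_\epsilon(\mathbf a)\equiv2\Sigma+\frac1{\epsilon V}\ln\frac{Z(\epsilon\mathbf a)}{Z(\epsilon,\epsilon,\epsilon,\epsilon)}\ \longrightarrow\ \Sigma\sqrt{(a_u+b_d)(b_u+a_d)}.\tag{19}$$

*Proof.* By (a), the first derivatives of $\Phi_\epsilon$ have nonnegative real parts. They tend to $\Sigma/2$ at $(1,1,1,1)$, so they are locally bounded. By Montel's theorem, it is enough to identify an arbitrary subsequential limit $\Phi$. All derivatives converge along such a subsequence, and Eq. (18) gives

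$$\Phi(\mu_u,\mu_u,\mu_d,\mu_d)=\Sigma(\mu_u+\mu_d).\tag{20}$$

Let $\hat\chi(\mu_u,\mu_d)=\lim\chi_t/\epsilon$, which is a second derivative of $\Phi$. Let $L=\partial_{a_u}-\partial_{b_d}$.

*Step 1: $\hat\chi(\mu,\mu)\ge\mu\Sigma/2$.* Let $Z_\tau(m,m')$ be the partition function at masses $m,m'$ with $e^{\tau Q}$ inserted, for real $\tau$. Both flavors see the same matrix $D_X$, so the Cauchy–Schwarz inequality gives

$$Z_\tau(m,m')^2\le Z_{2\tau}(m,m)\,Z_0(m',m').$$

Take logarithms and pass to the limit. By Eq. (20), the two sides agree at $\tau=0$. The terms of order $\tau^2$ then give $\hat\chi(\mu,\mu')\le2\hat\chi(\mu,\mu)$.

By Eqs. (9) and (15), $\limsup\kappa\le\bar\kappa\equiv4ew^2C^2/\Sigma^2$, independently of $\mu$ and $\mu'$. Equation (17) now yields

$$\frac1{2\hat\chi(\mu,\mu)}\le\frac1{\hat\chi(\mu,\mu')}\le\frac1{\mu\Sigma}+\frac{4\bar\kappa-2}{\mu'\Sigma}.$$

Letting $\mu'\to\infty$ proves the claim.

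*Step 2: $L^2\Phi=0$ at $(\mu,\mu,\mu,\mu)$.* At equal masses,

$$\tilde\Sigma_u=\Sigma_u-m(\partial_{m_u}-\partial_{m_d})\Sigma_u ,$$

because the disconnected parts of the two derivatives cancel. By Eq. (20), $\tilde\Sigma_u\to\Sigma$. Now take $\xi=\eta=1$ in Eq. (11), so that $R=0$. In the limit,

$$0\ \ge\ \mu^2L^2\Phi=\hat\chi(\mu,\mu)-\mu\Sigma/2 .$$

Step 1 forces equality.

*Step 3: $L^2\Phi=0$ at every positive $\mathbf a$.* For $\sigma>0$ define

$$v_{\mathbf a}(\sigma)=\mathrm{Re}\,\Phi(a_u+i\sigma,\,b_u,\,a_d,\,b_d-i\sigma)-\Phi(\mathbf a).$$

By (b), this is a limit of functions $(2\epsilon V)^{-1}\sum_j\ln(1+\sigma^2/t_j^2)$ with real $t_j$. It is therefore convex in $\ln\sigma$, and it satisfies

$$0\le v_{\mathbf a}(\sigma)\le-\tfrac12\sigma^2L^2\Phi(\mathbf a).$$

By Step 2, it vanishes identically when $\mathbf a=(\mu,\mu,\mu,\mu)$.

For general $\mathbf a$, choose $\mu$ larger than all four entries. By (a), $\mathrm{Re}\,\Phi$ cannot decrease when the real part of an argument grows. Hence

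$$v_{\mathbf a}(\sigma)+\Phi(\mathbf a)\le\mathrm{Re}\,\Phi(\mu+i\sigma,\mu,\mu,\mu-i\sigma)=2\mu\Sigma .$$

A convex function on the whole real line that is bounded above is constant. So $v_{\mathbf a}\equiv0$, and $L^2\Phi(\mathbf a)=0$.

*Step 4: solving for $\Phi$.* Introduce

$$A=a_u+b_d,\qquad B=b_u+a_d,\qquad\delta=a_u-b_d,\qquad\delta'=b_u-a_d .$$

By Step 3, $\Phi$ is affine in $\delta$. By parity, it is affine in $\delta'$. Parity combined with flavor exchange fixes $A$ and $B$ and reverses both $\delta$ and $\delta'$. Thus

$$\Phi=h_0(A,B)+\delta\delta'\,h_1(A,B).$$

At physical masses, $A=B=\mu_u+\mu_d$ and $\delta=\delta'=\mu_u-\mu_d$. Equation (20) gives $h_0(A,A)=\Sigma A$ and $h_1(A,A)=0$.

Finally, Eq. (7) with $\omega=\sqrt{B/A}$ maps any positive point to one where both sums equal $\sqrt{AB}$. Therefore $\Phi=\Sigma\sqrt{AB}$ at positive masses, and by analyticity on all of $H^4$. ∎

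Setting $a_f=\mu_fe^{i\theta/2}$ and $b_f=\mu_fe^{-i\theta/2}$ gives Eq. (2) for $|\theta|<\pi$, together with all its $\theta$ derivatives, up to errors $o(\epsilon)$. This is result 3). In particular, the singlet pseudoscalar susceptibility at equal masses, $\Sigma_u/m-2\chi_t/m^2$, is $o(1/m)$. The absence of a singlet Goldstone pole is thus a consequence of S$\chi$SB in this model.

**The $\theta$ dependence at finite mass.** By parity, $Z_\Lambda(\theta)$ is a polynomial in $\sin^2(\theta/2)$. By the Lemma, it has no zeros for $|\mathrm{Re}\,\theta|<\pi$. On the line $\mathrm{Re}\,\theta=\pi$ we have $\sin^2(\theta/2)\ge1$. Hence

$$\frac{Z_\Lambda(\theta)}{Z_\Lambda(0)}=\prod_j\big[1-c_j\sin^2(\theta/2)\big],\qquad0<c_j\le1,\qquad\sum_jc_j=2\langle Q^2\rangle_\Lambda .$$

The probability measures $\sum_jc_j\delta_{c_j}/\sum_jc_j$ on $[0,1]$ have a weak limit point $\nu$. For $|\theta|<\pi$ this gives

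$$E(\theta)=-2\chi_t\int_0^1d\nu(c)\,\frac{\ln[1-c\sin^2(\theta/2)]}{c}.\tag{21}$$

So $E$ increases on $(0,\pi)$, and it lies between $\chi_t(1-\cos\theta)$ and $-4\chi_t\ln\cos(\theta/2)$.

Let $\nu_k$ be the moments of $\nu$. Expanding Eq. (21) gives $b_2=-\frac1{12}+\frac{\nu_1}8$ and $b_4=\frac1{360}-\frac{\nu_1-\nu_2}{48}$. Since $\nu_1^2\le\nu_2\le\nu_1\le1$, we obtain result 4):

$$-\frac1{12}\le b_2\le\frac1{24},\qquad\frac1{360}-\frac{\nu_1(1-\nu_1)}{48}\le b_4\le\frac1{360}.\tag{22}$$

**Relation to the formulation of Ref. [1].** Nam and Kao keep the current mass in the free propagator, and truncate the color average to a flavor determinant. Up to normalization, their vertex is the average of the massless product vertex over a unit color–spin vector in $\mathbb C^{2N_c}$. Moving the mass replaces $m_f+D$ by $m_fG_f+D_f$. Here $D_f$ is anti-Hermitian, and $G_f\ge0$ is a Gram matrix that connects equal charges.

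Properties (a) and (b) still hold; for singular $G_f$, add a small multiple of the identity and use Hurwitz's theorem. For two flavors, Eqs. (3), (21) and (22) therefore carry over, with $i\lambda_k$ the eigenvalues of $G_f^{-1/2}D_fG_f^{-1/2}$. We have proved results 2) and 3) only for Eq. (5).

**The strange quark.** The absence of zeros fails for three flavors with general overlaps. Take three instanton sites of unit weight and one anti-instanton site of weight $v$, with all masses and overlaps equal to one. With $\zeta=e^{i\theta}$,

$$\zeta Z=\zeta(1+\zeta)^3+v\sum_{k=0}^3\binom3k(1+k)^3\zeta^k .$$

The sum equals $-6$ at $\zeta=-1$. For small $v$, the triple zero there splits, and two zeros leave the real $\zeta$ axis.

We therefore include the strange quark only in the mean-field approximation of Ref. [9]. It then renormalizes $w$ and multiplies each sector by $\exp[-Q^2/(2Vm_s\Sigma_s)]$. By Eq. (21), $Q/\sqrt{V\chi_t}$ becomes a standard Gaussian as $V\chi_t\to\infty$. Within this approximation,

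$$\frac1{\chi_t^{(2+1)}}=\frac1{\chi_t}+\frac1{m_s\Sigma_s},\tag{23}$$

so the strange quark lowers $\chi_t$ and the upper bounds remain valid.

## III. Numerical results and discussions

The numbers below come from inserting published inputs into the formulas of Section II. For $\bar\rho=1/3$ fm and $n=1\ \mathrm{fm}^{-4}$, Ref. [1] uses $(m,m_s)=(5,135)$ MeV. It finds $\Sigma=(251.31\ \mathrm{MeV})^3$ and $\Sigma_s=(242.93\ \mathrm{MeV})^3$.

With these inputs, Eq. (17) requires $\chi_t\le m\Sigma=(94.4\ \mathrm{MeV})^4$. The value $(165.57\ \mathrm{MeV})^4$ of Ref. [1] is about 9.5 times larger. The empirical value $(175\ \mathrm{MeV})^4$ with which it was compared belongs to the quenched theory. Also, the LS value $(162.54\ \mathrm{MeV})^4$ quoted there coincides with the arithmetic mean $(2m\Sigma+m_s\Sigma_s)/3$, whereas the LS formula adds reciprocals.

Table I shows the leading-order values that follow from Eq. (2).

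**Table I.** Topological susceptibility from various determinations.

| Determination | $\chi_t^{1/4}$ [MeV] |
|---|---|
| NL$\chi$QM, Ref. [1] | 165.57 |
| Eq. (2), $m_u=m_d=5$ MeV | 79.4 |
| Eq. (2), same mean mass, $m_u/m_d=0.47$ | 76.7 |
| The same, with Eq. (23) | 76.3 |
| NNLO $\chi$PT [6] | 75.44(34) |
| Lattice QCD [7] | 75.6(1.8)(0.9) |

Dynamical quarks thus reduce $\chi_t$ to about 2–3% of $n$. Our entries use a mean-field condensate and omit higher orders in $m$, so they do not compete in precision with Refs. [6,7].

Control at finite $N_c$ matters here. By Eq. (12), at equal masses $\kappa$ is the mean of $1/m^{*2}$ over the instantons of the ensemble, divided by the squared mean of $1/m^*$. Faccioli and Shuryak [19] measured closely related effective masses, 177 MeV and 91 MeV, in an interacting instanton liquid. Their ensemble differs from ours, but these values suggest $\kappa\approx4$. Factorization is then a poor approximation at $N_c=3$. Equation (19) shows that this does not affect the LS coefficient.

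We can also see how tight Eq. (3) would be in QCD. At equal masses, the next-to-leading-order chiral Lagrangian [20] gives

$$\tfrac12m\tilde\Sigma-\chi_t=\tfrac12\,l_7\,m_\pi^4 ,$$

with no chiral logarithm. At this order, Eq. (3) is the statement $l_7\ge0$. For $l_7=7(4)\times10^{-3}$ [21], the bound exceeds $\chi_t$ by only about 3%.

The $\chi$PT value $b_2=-0.029(2)$ [21] lies inside the interval (22). The dilute instanton gas, which has $D=0$, saturates Eq. (3) and the lower bound on $b_2$.

## IV. Conclusion and outlooks

We have treated the topological susceptibility of two-flavor NL$\chi$QM without expanding in $1/N_c$. The bounds (3), (4) and (17) and the representation (21) hold unconditionally in the model (5). Whenever chiral symmetry is spontaneously broken, the LS formula and the full leading-order $\theta$ dependence follow.

Three limitations remain. We assumed S$\chi$SB in the form (18) and did not prove it. Classical interactions between instantons are omitted, as in Ref. [1], so these are theorems about the model and not about QCD. The strange quark is treated only in mean field, and the example in Section II shows that an exact three-flavor result needs a different argument.

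The proofs do not depend on the shape of the box or on the detailed zero-mode profile, so they also apply at finite temperature. Both sides of the first inequality in Eq. (3) can be measured with chiral lattice fermions, which would test whether it holds in QCD itself.
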